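\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SSS}{\mathbb S^3}
\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\mathrm{PSL}_2\mathbb C}
\newcommand{\PML}{\mathbb P\mathcal{ML}}
\newcommand{\KK}{\mathcal K}
\newcommand{\D}{\partial}
\newcommand{\co}{\colon\thinspace}

\title{\textbf{Geometric limits of knot complements \\ and limits of meridians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine which hyperbolic $3$--manifolds with incompressible ends and no cusps are geometric limits of knot complements in the $3$--sphere.
\end{abstract}

\bigskip
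\noindent
Let $\KK$ be the class of \textit{geometric limits of hyperbolic knot complements}. A complete hyperbolic $3$--manifold belongs to $\KK$ when each of its compact subsets embeds in complements of hyperbolic knots in $\SSS$ with bilipschitz constants arbitrarily close to one.

Purcell and Souto showed that $\KK$ contains every one--ended hyperbolic manifold that has finitely generated fundamental group and embeds in $\SSS$, and that it contains no manifold with two convex cocompact ends \cite[Theorems 1.1 and 1.3]{PS}. Kent and Souto \cite{KS} found a topological obstruction as well. They built a compact manifold with disconnected totally geodesic boundary that has only one embedding in $\SSS$, and deduced that no hyperbolic structure on its interior lies in $\KK$. They also gave manifolds with disconnected totally geodesic boundary for which some structure does. We replace these obstructions and examples with a necessary and sufficient condition, for any number of ends.

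Let $N$ be a compact $3$--manifold with boundary components $S_0,\ldots,S_k$, and let $\psi_i\co N\to\SSS$ be a sequence of embeddings. Write $V_{i,j}$ for the closure of the component of $\SSS\setminus\psi_i(N)$ that faces $S_j$. A \textit{meridian} of a $3$--manifold is an essential simple closed curve in its boundary that bounds a disk in it. A lamination is \textit{filling} if it is minimal and crosses every closed geodesic. Simple closed curves \textit{converge} to a filling lamination $\lambda$ if every Hausdorff accumulation point of their geodesic representatives contains $\lambda$.

Given filling laminations $\lambda_j\subset S_j$ for $1\le j\le k$, we say that \textbf{the $\psi_i$ converge to $(\lambda_1,\ldots,\lambda_k)$} if, for each $j\geq 1$,
\begin{enumerate}
\item[(1)] whenever meridians of the $V_{i,j}$ are chosen for infinitely many $i$, they converge to $\lambda_j$; and
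\item[(2)] there are simple closed curves $\mu_{i,j}$ converging to $\lambda_j$ such that $\psi_i(\mu_{i,j})$ bounds a disk whose interior misses $\psi_i(S_j\cup\cdots\cup S_k)$.
\end{enumerate}
Nothing is required of $S_0$. If the $V_{i,j}$ have compressible boundary, for instance if they are handlebodies, then (2) follows from (1).

\begin{theorem}\label{main}
Let $M$ be a complete hyperbolic $3$--manifold without cusps, homeomorphic to the interior of a compact manifold $N$ with nonempty incompressible boundary. Then $M$ is a geometric limit of knot complements if and only if the components of $\D N$ may be numbered $S_0,\ldots,S_k$ so that the ends facing $S_1,\ldots,S_k$ are degenerate and some sequence of embeddings $N\to\SSS$ converges to their ending laminations.
\end{theorem}

In particular, once $M$ is a limit, so is every cusp--free manifold obtained by changing its end invariant at $S_0$. We also obtain the possible topological types.

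\begin{corollary}\label{types}
Let $N$ be a compact $3$--manifold with nonempty incompressible boundary whose interior has a convex cocompact hyperbolic structure. The interior of $N$ is homeomorphic to a cusp--free member of $\KK$ if and only if, for some numbering of the boundary, some sequence of embeddings $N\to\SSS$ converges to a tuple of filling laminations.
\end{corollary}

The obstruction in \cite{KS} also applies to limits with cusps. It comes from a meridian that persists through a sequence of embeddings, and so dies in the limit. Our second theorem says that, for algebraic convergence, this is the only obstruction.

\begin{theorem}\label{algebraic}
Let $N$ be a compact hyperbolic $3$--manifold with nonempty totally geodesic boundary. The following are equivalent.
\begin{enumerate}
\item[(a)] There are embeddings of $N$ in hyperbolic knot complements such that the induced representations $\pi_1(N)\to\PSL$ converge to a discrete faithful representation.
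\item[(b)] There is a component $S_0$ of $\D N$ such that, for every finite set of curves in $\D N\setminus S_0$, some embedding $N\to\SSS$ makes none of them a meridian of the complement.
\end{enumerate}
\end{theorem}

Condition (a) holds whenever $N$ embeds $\pi_1$--injectively in a member of $\KK$, with or without cusps, while the manifold of Kent and Souto violates (b). That (a) implies (b) is their argument, and the converse is the new part. At the opposite extreme from their manifold we have the following.

\begin{example}\label{example}
For any $g_1,\ldots,g_k\geq 2$, there is a compact hyperbolic $3$--manifold $N$ with totally geodesic boundary $S_0\cup\cdots\cup S_k$, where $S_j$ has genus $g_j$ for $j\geq1$, such that every cusp--free hyperbolic structure on the interior of $N$ that is degenerate at $S_1,\ldots,S_k$ lies in $\KK$.
\end{example}

Theorem \ref{main} does not treat cusps or compressible ends, and we do not reduce its condition to a finite check.

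Both directions of the proof use the planar surfaces of Lackenby \cite{Lackenby}, which were first applied to limits of knot complements in \cite{PS}; see Section \ref{planar}. Section \ref{near} relates singular meridians to embedded ones. Limits are constructed in Sections \ref{filling} and \ref{limits}, using eventually faithful representations as in Namazi--Souto \cite{NS} and Brock--Minsky--Namazi--Souto \cite{BMNS}. Those papers glue pieces from a finite list with bounded combinatorics, and neither restriction is available here. Necessity is established in Section \ref{away}, and the final section assembles the proofs.

Manifolds are orientable, and each closed surface of genus at least two carries a fixed hyperbolic metric. We pass to subsequences without changing notation, and we use the fact that $\KK$ is closed under geometric limits.

\section{Planar surfaces and walls}\label{planar}

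Let $Z$ be a compact irreducible $3$--manifold whose boundary is incompressible and has components of genus at least two. A \textbf{wall} is a boundary component of its universal cover.

\begin{lemma}\label{walls}
Unless $Z$ is an interval bundle over a closed surface, the stabilizers of two distinct walls intersect in a subgroup of infinite index in each.
\end{lemma}
\begin{proof}
Otherwise the intersection is a closed surface group of finite index in both. The corresponding cover has two closed boundary components that are homotopic, so it is compact. Then $\pi_1(Z)$ is virtually a surface group, and $Z$ is an interval bundle \cite[Chapter 10]{Hempel}.
\end{proof}

Let $P$ be a compact connected surface with $n\geq1$ of its boundary curves \textbf{marked}. A map $P\to Z$ is \textbf{taut} if
\begin{itemize}
\item $-n\le\chi(P)\le0$ and every boundary curve is essential in $Z$;
\item all boundary curves lie in $\D Z$, except possibly one unmarked curve, called \textbf{free}; and
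\item no essential simple arc from a marked curve to a curve that is not free is homotopic into $\D Z$ relative to its endpoints.
\end{itemize}
The next lemma is a version of the argument in \cite{Lackenby}. In it, $Z$ and $X$ may be disconnected.

\begin{lemma}\label{exists}
Let $Y=Z\cup_F X$, where $F$ is a union of components of $\D Z$.
\begin{enumerate}
\item[(a)] Suppose that some closed curve in $F$ is essential in $X$ and null--homotopic in $Y$. Then there is a taut surface in $Z$, with no free curve, whose marked curves lie in $F$ and are null--homotopic in $X$.
\item[(b)] Suppose that there is no such curve, and that a closed curve $\gamma\subset Z\setminus F$ is essential in $Z$ and null--homotopic in $Y$. Then there is a taut surface with marked curves as in (a) whose only unmarked curve is $\gamma$. If $\gamma\subset\D Z$, it need not be counted as free.
\end{enumerate}
\end{lemma}
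\begin{proof}
(a) Make a null--homotopy transverse to $F$. Among the curves in the preimage of $F$ that are essential in $X$, including the boundary, take an innermost one. The piece just inside it cannot map to $X$. So there is a planar surface $(P,\D P)\to(Z,F)$ with exactly one boundary curve essential in $X$. Choose such a surface with the fewest boundary curves, and mark the others. Each marked curve is essential in $F$, or we could cap it off, and there is at least one because $F$ is incompressible in $Z$.

Suppose that an essential simple arc issuing from a marked curve is homotopic into $F$, and cut $P$ along it. If the arc joins distinct curves, we obtain a surface of the same kind with fewer boundary curves. If it joins a marked curve $\beta$ to itself, we obtain surfaces $P'$ and $P''$, each with fewer boundary curves than $P$, whose new boundary curves satisfy $\beta\simeq\beta'\beta''$. Say that $P'$ contains the unmarked curve. If $\beta''$ is essential in $X$, then $P''$ contradicts minimality. If it is not, then neither is $\beta'$, and $P'$ contradicts minimality.

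(b) The outermost piece of a null--homotopy of $\gamma$ is a planar surface in $Z$ whose other boundary curves die in $Y$, hence in $X$. Choose such a surface with the fewest boundary curves and argue as before, noting that $\beta''$ dies in $Y$ and so in $X$. Finally, an arc joining distinct components of $\D Z$ is never homotopic into $\D Z$.
\end{proof}

Now let $\pi_1(Z)$ act freely and discretely on $\HH^3$ without parabolics, and write $\ell$ for translation length. The \textbf{hull} of a wall is the convex hull of the limit set of its stabilizer. If $P$ is taut, each boundary line of its universal cover determines an axis in $\HH^3$. Two of these axes are \textbf{neighbors} if the lines are joined by a lift of an essential simple arc. The axis of a marked curve lies in the hull of a wall. By tautness, each of its neighbors either comes from the free curve or lies in the hull of a \textit{different} wall.

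\begin{lemma}\label{neighbors}
Let $P\to Z$ be taut.
\begin{enumerate}
\item[(a)] For some marked curve $\beta$, every point on the axis of $\beta$ is within distance $r$ of a neighbor, where $r$ depends only on a positive lower bound for $\ell(\beta)$.
\item[(b)] For some marked curve $\beta$, every segment of length $t\le\ell(\beta)$ in the axis of $\beta$ contains a segment of length $t/7-2$ that is within distance $2$ of a single neighbor. This neighbor either coincides with the axis of $\beta$ or comes from a curve of length at least $t/7-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the axis of a marked curve coincides with one of its neighbors, as happens when $P$ is an annulus, both claims are clear. Otherwise, take an ideal triangulation of the interior of $P$ in which every edge has an end at one chosen marked curve, and spin it about the boundary. Distinct axes in a discrete group have no common endpoint, so no edge degenerates. Straightening gives a hyperbolic metric on $P$ with geodesic boundary, and a $1$--Lipschitz map that carries the boundary curves to their geodesic representatives, preserving length.

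The cut locus of $\D P$ is a spine with at most $3|\chi(P)|\le3n$ edges. It divides $P$ into annular cells, one for each boundary curve, and the arcs dual to its edges are simple and essential. For $q$ in $\D P$, let $w(q)$ be the length of the perpendicular from $q$ to the spine. Then $q$ is within $2w(q)$ of a neighbor, and the cell of $\beta$ has area $\int_\beta\sinh w$.

The area of $P$ is at most $2\pi n$, so some marked $\beta$ has a cell of area at most $2\pi$. If $\epsilon\le\min(1,\ell(\beta))$, every segment of length $\epsilon$ in $\beta$ contains a point where $\sinh w\le2\pi/\epsilon$. This proves (a).

Likewise, the cell of some marked $\beta$ has at most six sides. They divide $\beta$ into at most six intervals, each facing a single neighbor and having the same length as the interval it faces. On each we have $\tanh w(s)=c\cosh s$ for a constant $c$ and an arclength parameter $s$. Hence $\tanh w<1/\cosh 1$, and so $w<1$, at all points farther than $1$ from the ends of the interval. A segment of length at most $\ell(\beta)$ is cut into at most seven pieces, and (b) follows.
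\end{proof}

\section{Meridians near a lamination}\label{near}

Let $\lambda$ be a filling lamination on a closed surface $S$. The geodesics that do not cross $\lambda$ are its leaves and the diagonals of its complementary polygons. We denote this collection by $\widehat\lambda$. Each leaf of $\widehat\lambda$ accumulates on all of $\lambda$. It follows that curves disjoint from curves converging to $\lambda$ also converge to $\lambda$.

Consider a sequence of geodesic segments in $S$ whose lengths tend to infinity. We regard a closed geodesic as a segment of infinite length. A \textbf{limit} of the sequence is a complete geodesic in $\HH^2$ to which lifts of a subsequence converge. The segments \textbf{follow} $\lambda$ if every limit projects to a leaf of $\widehat\lambda$.

We need to pass between singular and embedded disks, which we do by the classical method of waves.

\begin{lemma}\label{waves}
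Let $X_i$ be $3$--manifolds having $S$ as a boundary component, and let $\beta_i\subset S$ be closed geodesics, not necessarily simple, that are null--homotopic in $X_i$.
\begin{enumerate}
\item[(a)] If every sequence of meridians of the $X_i$ in $S$ converges to $\lambda$, then the $\beta_i$ contain segments that follow $\lambda$.
\item[(b)] If the $\beta_i$ follow $\lambda$, then, along a subsequence, some meridians of the $X_i$ converge to $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ denote either length or a transverse measure on $\lambda$, and let $\eta_i$ be the infimum of $\nu$ over the meridians of $X_i$ in $S$. The proof of the Loop Theorem \cite{Stallings} assembles the boundary of the embedded disk from subarcs of the boundary of the singular one, using none twice. So every essential closed curve in $S$ that dies in $X_i$ has $\nu\geq\eta_i$.

Suppose that $\eta_i>0$, and pick a geodesic meridian $m_i$ with $\nu(m_i)\le3\eta_i/2$. We claim that $\beta_i$ has a segment $b_i$ whose interior does not cross $m_i$, with
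\[
\nu(b_i)\geq\eta_i/4.
\]
If $\beta_i$ does not cross $m_i$, any long enough segment will do. Otherwise, intersect a null--homotopy of $\beta_i$ with a disk bounded by $m_i$. An outermost arc cuts off a segment $b_i$ that meets $m_i$ only in its endpoints and is homotopic into the disk. Closing $b_i$ up with either arc of $m_i$ gives a curve that dies in $X_i$. Both curves are essential in $S$, since geodesics form no bigons. So $2\nu(b_i)+\nu(m_i)\geq2\eta_i$, which proves the claim.

For (a), let $\nu$ be length. Then $\eta_i\to\infty$, so the $b_i$ become long. They do not cross the $m_i$, which converge to $\lambda$, and so they follow $\lambda$.

For (b), let $\nu$ be a transverse measure. If $\liminf\eta_i=0$, there are meridians whose intersection numbers with $\lambda$ tend to zero, and these converge to $\lambda$. Otherwise $\nu(b_i)$ is bounded away from zero. As the $\beta_i$ follow $\lambda$, this forces the lengths of the $b_i$ to tend to infinity. So every Hausdorff accumulation point of the $m_i$ fails to cross some leaf of $\widehat\lambda$. It therefore does not cross $\lambda$, and so contains it.
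\end{proof}

The following lemma is a form of an argument of Otal \cite{Otal}. We include the proof because our representations are not faithful.

\begin{lemma}\label{straight}
Let $\pi_1(S)$ act isometrically on a space $T$ that is either $\HH^3$ or a real tree. Let $\rho_i\co\pi_1(S)\to\PSL$ be homomorphisms such that
\[
\epsilon_i\, d(o,\rho_i(g)o)\to d(y,gy)\quad\text{for all } g,
\]
for some $o\in\HH^3$, $y\in T$, and $0<\epsilon_i\le1$. Let simple closed geodesics $c_i$ have Hausdorff limit $L$. Suppose that an equivariant map $f\co\HH^2\to T$, bounded on bounded sets, carries each lifted leaf of $L$ monotonically into a geodesic, with $d(f(x),f(x'))\geq a\,d(x,x')-b$ along leaves for some fixed $a,b>0$. Then there is a $\kappa>0$ such that $\ell(\rho_i(c_i))\geq\kappa\,\mathrm{length}(c_i)$ for all large $i$.
\end{lemma}
\begin{proof}
Fix a large $t$ and a basepoint $x$ in $\HH^2$. Take points $x_n$ spaced $t$ apart along a lift of $c_i$, and choose $g_n$ with $d(g_nx,x_n)\le\mathrm{diam}(S)$. When $i$ is large, any three consecutive $x_n$ are within distance one of a single lifted leaf of $L$. So $g_{n-1}y$, $g_ny$, $g_{n+1}y$ are within a distance $B$ of three points lying in order on a geodesic, where $B$ does not depend on $t$.

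The elements $g_n^{-1}g_{n+1}$ lie in a finite set depending only on $t$. So, for large $i$, the points $p_n=\rho_i(g_n)o$ have Gromov products and distances satisfying
\[
(p_{n-1}\,|\,p_{n+1})_{p_n}\le\frac{3B+1}{\epsilon_i}
\quad\text{and}\quad
d(p_n,p_{n+1})\geq\frac{a(t-2)-b-2B-1}{\epsilon_i}.
\]
If $t$ was chosen large enough, hyperbolicity of $\HH^3$ gives $d(p_0,p_n)\geq n$. Take $\kappa=1/t$.
\end{proof}

By Thurston and Bonahon \cite{Thurston,Bonahon,CEG}, a geodesic lamination is realized by a pleated surface for a discrete faithful representation $\rho$ of $\pi_1(S)$ unless it contains a parabolic curve or an ending lamination of $\rho$. When $L$ is realized and $\rho_i\to\rho$, the lemma applies with $T=\HH^3$.

\section{Filling all ends but one}\label{filling}

In this section and the next, $N$ has incompressible boundary $S_0\cup\cdots\cup S_k$ and is not an interval bundle, and we fix a convex cocompact structure on its interior. We consider embeddings $\psi_i\co N\to\SSS$ in either of two situations.
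\begin{enumerate}
\item[(I)] The $\psi_i$ converge to $(\lambda_1,\ldots,\lambda_k)$.
\item[(II)] The boundary of $N$ is totally geodesic, and for $j\geq1$ no curve is a meridian of $V_{i,j}$ for infinitely many $i$.
\end{enumerate}
We identify $N$ with its image under $\psi_i$. We may assume that, for each $j$, the compressibility of $\D V_{i,j}$ does not depend on $i$.

Let $j\geq1$. If we are in situation (I) and $\D V_{i,j}$ is incompressible, push $\mu_{i,j}$ into $V_{i,j}$ along an annulus $A_{i,j}$ to obtain a knot $\mu'_{i,j}$, and let $U_{i,j}$ be its exterior in $V_{i,j}$. In all other cases let $U_{i,j}=V_{i,j}$. Each $U_{i,j}$ is irreducible, since $V_{i,j}\subset\SSS$ has connected boundary and $\mu'_{i,j}$ is essential in it. Set
\[
F=S_1\cup\cdots\cup S_k,\qquad U_i=U_{i,1}\cup\cdots\cup U_{i,k},\qquad W_i=N\cup_F U_i.
\]

Identify $\HH^2$ with a wall over $S_j$, so that its circle at infinity embeds in $\D\HH^3$. A sequence of closed geodesics in $S_j$ is \textbf{exposed} if the lengths of the underlying primitive geodesics tend to infinity, and the geodesics contain segments of length tending to infinity none of whose limits has both endpoints in the limit set of another wall.

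\begin{lemma}\label{exposed}
Every sequence of closed geodesics in $S_j$ that are null--homotopic in the $U_{i,j}$ is exposed. So is every sequence of simple closed geodesics converging to a filling lamination.
\end{lemma}
\begin{proof}
Suppose first that the geodesics contain segments following a filling lamination $\lambda$. Their primitive lengths tend to infinity, as $\widehat\lambda$ has no closed leaf. If a lifted leaf of $\widehat\lambda$ has both endpoints in the limit set of another wall, then they lie in the limit set of the intersection $G$ of the two stabilizers, and $G$ is finitely generated \cite{Susskind}. By Lemma \ref{walls}, $G$ has infinite index in $\pi_1(S_j)$. By Scott's theorem \cite{Scott}, the convex core of $\HH^2/G$ embeds in a finite cover of $S_j$ as a proper subsurface or a closed geodesic, and the leaf is confined to it. This is impossible, since the preimage of $\lambda$ in the cover is filling.

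This proves the second statement and, by Lemma \ref{waves}(a), the first in situation (I). In situation (II), distinct walls have disjoint limit sets. The underlying primitive geodesics are null--homotopic too, since $\pi_1(V_{i,j})$ is torsion--free. As in the proof of Lemma \ref{waves}, they are no shorter than the shortest meridians, whose lengths tend to infinity.
\end{proof}

\begin{lemma}\label{notaut}
Let $P_i\to N$ be taut surfaces whose free curves, if any, all equal one curve $\gamma$. Then there are marked curves $\beta_i$ of $P_i$ having no exposed subsequence.
\end{lemma}
\begin{proof}
Choose $\beta_i$ by Lemma \ref{neighbors}(b), and suppose that a subsequence in some $S_j$ is exposed. The wall is quasi-isometrically embedded in $\HH^3$. So the segments in the definition stay close to segments of the axes whose lengths tend to infinity, and we may take these lengths to be at most $\ell(\beta_i)$. There are then subsegments, still of length tending to infinity, each within distance $2$ of a single neighbor.

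For large $i$ this neighbor does not come from $\gamma$, since $\ell(\gamma)$ is fixed and only finitely many primitive geodesics in $S_j$ share an axis with a conjugate of $\gamma$. So it lies in the hull of another wall. Translate the midpoints of the subsegments into a bounded set using $\pi_1(S_j)$. Only finitely many hulls meet a bounded set, so we may assume that the other wall is constant. A limit of the segments now has both endpoints in its limit set, a contradiction.
\end{proof}

A sequence of homomorphisms is \textbf{eventually faithful} if each nontrivial element lies in only finitely many of the kernels.

\begin{proposition}\label{topology}
The maps $\pi_1(N)\to\pi_1(W_i)$ are eventually faithful. For large $i$, the surface $S_0$ is incompressible in $W_i$, the manifold $W_i$ is irreducible, and any disjoint union of incompressible tori in $W_i$ may be isotoped off $N$.
\end{proposition}
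\begin{proof}
Apply Lemma \ref{exists} to $W_i=N\cup_F U_i$. By Lemmas \ref{exposed} and \ref{notaut}, case (a) occurs for only finitely many $i$. So does case (b), whether $\gamma$ is a fixed curve or a varying curve in $S_0$. This proves the first two claims.

Suppose that, for infinitely many $i$, there is a surface $\Sigma\subset W_i$ that is an essential sphere or, once spheres have been ruled out, a union of incompressible tori that cannot be isotoped off $N$. Since $N$ and the $U_{i,j}$ are irreducible and $N$ is atoroidal, $\Sigma$ meets $F$. Among essential spheres, or within the isotopy class of the tori, minimize first the sum of $\max(0,-\chi)$ over the components of $\Sigma\cap N$, and then $|\Sigma\cap F|$.

An inessential curve of $\Sigma\cap F$, a compressible piece of $\Sigma\setminus F$, or an annular piece parallel into $F$ would let us lower the second number without raising the first. A $\D$--compression of a component of $\Sigma\cap N$ with $\chi<0$ would lower the first. So every component of $\Sigma\cap N$ is incompressible and $\D$--incompressible, and none is a disk. By the Loop Theorem in the double of $N$, no essential arc in such a component is homotopic into $\D N$.

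Mark the curves of $\Sigma\cap F$ that bound disk components of $\Sigma\cap U_i$, and let $n$ be their number. As $\chi(\Sigma)\geq0$, we have $\chi(\Sigma\cap N)\geq-n$. If $n>0$, some component of $\Sigma\cap N$ is therefore taut, and Lemmas \ref{exposed} and \ref{notaut} forbid this for large $i$.

So $n=0$, and the components of $\Sigma$ that meet $F$ are cut into annuli. In situation (II) this is impossible, as $N$ is acylindrical. In situation (I), let $B$ be one of the annuli in some $U_{i,j}$.

Suppose that $\D V_{i,j}$ is compressible. If $B$ is $\D$--compressible, then $\D$--compressing it gives a disk disjoint from $B$, which is essential since $B$ is not parallel into $F$. If $B$ is $\D$--incompressible, then an essential disk meeting $B$ minimally misses it. Either way, $\D B$ misses a meridian.

Suppose that $\D V_{i,j}$ is incompressible. Then $B$ is $\D$--incompressible. The arcs of $B\cap A_{i,j}$ have both ends on $\mu_{i,j}$, so they may be removed, outermost first. Thus $\D B$ misses $\mu_{i,j}$.

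In both cases the components of $\D B$ converge to $\lambda_j$. Marking one of them makes the adjacent annulus in $N$ taut, and this again contradicts Lemmas \ref{exposed} and \ref{notaut}.
\end{proof}

For large $i$, cut $W_i$ along a maximal family of disjoint nonparallel essential tori, chosen disjoint from $N$, and let $W_i'$ be the piece containing $N$. It is $\pi_1$--injective in $W_i$. By Thurston's hyperbolization theorem and Ahlfors--Bers theory \cite{Kapovich}, for each conformal structure $\sigma$ on $S_0$ its interior has a geometrically finite hyperbolic structure $W_i'(\sigma)$ with conformal boundary $\sigma$ and cusps exactly at the tori.

We may assume that the tori meet each $A_{i,j}$ only in curves parallel to its core. So, when $\mu'_{i,j}$ has been drilled out, $\mu_{i,j}$ is parabolic in $W_i'(\sigma)$.

\begin{lemma}\label{inK}
Each $W_i'(\sigma)$ lies in $\KK$.
\end{lemma}
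\begin{proof}
By the Dehn filling theorem for geometrically finite manifolds \cite{BO,Comar}, fillings of $W_i'$ whose slopes tend to infinity on every torus have convex cocompact structures converging geometrically to $W_i'(\sigma)$. These fillings have one end. By \cite[Theorem 1.1]{PS}, it suffices to find fillings with all slopes arbitrarily long that embed in $\SSS$.

Frame each drilled knot $\mu'_{i,j}$ by $A_{i,j}$. Since $\D V_{i,j}$ is incompressible, the disk in condition (2) lies outside $V_{i,j}$, and it misses $V_{i,l}$ for $l>j$. Adding $A_{i,j}$ gives a disk that spans $\mu'_{i,j}$, induces its framing, and misses the later knots. Twisting along these disks in increasing order of $j$ shows that $1/n_j$--surgery on the $\mu'_{i,j}$ yields $\SSS$ for all integers $n_j$.

Each torus in $\D W_i'$ bounds a submanifold $R$ of $\SSS$ on the side away from $W_i'$, and $R$ lies in some $V_{i,j}$. Suppose that $R$ is a solid torus. Its boundary is either incompressible in $W_i$ or a component of $\D W_i$, so $R$ contains a drilled knot $\mu'_{i,j}$. A subannulus of $A_{i,j}$ joins this knot to a curve $c\subset\D R$, which is essential in $R$ because $\mu_{i,j}$ is essential in $V_{i,j}$. The $1/n_j$--surgery amounts to regluing $R$ by $n_j$ Dehn twists about $c$, so it makes the slope on $\D R$ as long as we please. Do this for every solid torus $R$, and set the other $n_j$ to zero.

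If $R$ is not a solid torus, then its complement is one. As in \cite{Fox}, reembed this complement as an unknotted solid torus with many twists. This replaces $R$ by a solid torus with a long slope and leaves the other fillings alone. Treating these $R$ one at a time completes the proof.
\end{proof}

\section{Limits of the fillings}\label{limits}

Let $\rho_i\co\pi_1(N)\to\PSL$ be an eventually faithful sequence whose images lie in discrete torsion--free groups $\Gamma_i$. Say that $S_j$ is \textbf{pinched toward} a filling lamination $\lambda_j$ if there are simple closed curves $c_i$ converging to $\lambda_j$ with $\ell(\rho_i(c_i))$ bounded. Say that $S_0$ is \textbf{held at} $\sigma$ if $\rho_i$ maps $\pi_1(S_0)$ isomorphically onto the stabilizer of a simply connected component $\Omega_i$ of the domain of discontinuity of $\Gamma_i$, with marked quotient $\sigma$.

\begin{proposition}\label{converge}
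Suppose that $S_j$ is pinched toward $\lambda_j$ for each $j\geq1$, and that $S_0$ is either pinched toward $\lambda_0$ or held at $\sigma$. Then, up to conjugacy, a subsequence of the $\rho_i$ converges to the holonomy of a cusp--free hyperbolic structure $M'$ on the interior of $N$ with these end invariants. If $S_0$ is held, then the $\HH^3/\Gamma_i$ converge geometrically to $M'$ along a subsequence.
\end{proposition}
\begin{proof}
\textit{The sequence is bounded.} If not, a rescaled subsequence converges to an action of $\pi_1(N)$ on a real tree with cyclic arc stabilizers and no global fixed point. This holds for eventually faithful sequences just as for faithful ones; see \cite{NS} and \cite[Appendix A]{BS}.

Some $\pi_1(S_j)$ has no fixed point. Otherwise, by the relative form of Rips' theorem \cite{BF,Kapovich}, $\pi_1(N)$ would split over a cyclic or trivial group with every $\pi_1(S_j)$ conjugate into a factor. A dual surface would then be closed and essential with cyclic fundamental group, and $N$ contains no such surface. If $S_0$ is held, then $j\ne0$, since Bers' inequality \cite{Bers} bounds the length of each curve in $S_0$ by twice its length in $\sigma$. So $S_j$ is pinched.

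By Skora's theorem \cite{Skora}, the minimal subtree for $\pi_1(S_j)$ is dual to a measured lamination $\nu$. By Morgan and Shalen \cite[Theorem IV.1.2]{MS}, the fundamental group of each component of the complement of the characteristic submanifold of $N$ fixes a point. As $N$ is not an interval bundle, some essential curve in $S_j$ fixes a point, and so $\nu$ is not filling. Hence $\nu$ crosses $\lambda_j$, and with it every leaf of $\widehat\lambda_j$. By compactness, $\nu$--measure grows at least linearly along these leaves. Lemma \ref{straight}, applied to the projection from $\HH^2$ to the dual tree, gives $\ell(\rho_i(c_i))\to\infty$, a contradiction.

So a subsequence converges to a representation $\rho$, which is discrete and faithful by the argument of Chuckrow and J\o rgensen; see \cite{BS,BMNS}. Let $M'$ be its quotient manifold. By \cite{Bonahon}, $M'$ is the interior of a compact manifold $N'$.

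\smallskip
\textit{Pinched surfaces give ends.} If $S_j$ is pinched, Lemma \ref{straight} shows that a Hausdorff limit of the $c_i$ is not realized for $\rho|\pi_1(S_j)$. So $\lambda_j$ is an ending lamination of the corresponding cover of $M'$. The Covering Theorem \cite{Canary} says that a covering of an infinite volume hyperbolic manifold by a tame one is finite--to--one on each degenerate end. By Lemma \ref{walls}, $\pi_1(S_j)$ is not a proper finite index subgroup of any subgroup of $\pi_1(N)$. So a neighborhood of this end embeds in $M'$.

\smallskip
\textit{A held surface gives an end.} Suppose that $S_0$ is held, and let $\widehat\Gamma$ be a geometric limit of the $\Gamma_i$. Uniformize $\sigma$ by an action of $\pi_1(S_0)$ on the disk. A subsequence of the equivariant Riemann maps $f_i$ onto the $\Omega_i$ converges to a univalent map $f$ with image $\Omega$, see \cite{Bers}.

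Suppose that $g\in\widehat\Gamma$ satisfies $gf(z)=f(z')$, and write $g=\lim g_i$ with $g_i\in\Gamma_i$. Then $g_if_i(z)=f_i(z_i')$ for some $z_i'\to z'$. So $g_i$ stabilizes $\Omega_i$, and $g_i=\rho_i(s_i)$ for some $s_i\in\pi_1(S_0)$ with $s_iz=z_i'$. The $s_i$ take finitely many values, and so $g\in\rho(\pi_1(S_0))$. Thus $\Omega$ is precisely invariant under $\rho(\pi_1(S_0))$ in $\widehat\Gamma$. In particular, $M'$ has a convex cocompact end with this fundamental group and conformal boundary $\sigma$.

\smallskip
\textit{Conclusion.} The homotopy equivalence $N\to N'$ may now be taken to map each $S_j$ homeomorphically onto a component of $\D N'$. These components are distinct by Lemma \ref{walls}. They exhaust $\D N'$, since $\chi(\D N')=\chi(\D N)$ and $\D N'$ contains no spheres or tori. By Waldhausen's theorem \cite{Waldhausen}, the map is homotopic to a homeomorphism. Having found all of the ends of $M'$, we see that it has no cusps.

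If $S_0$ is held, then $\HH^3/\widehat\Gamma$ has infinite volume. The covering $M'\to\HH^3/\widehat\Gamma$ is finite--to--one on the degenerate ends and injective far out in the remaining one, so it is finite. The two groups therefore have the same domain of discontinuity, on whose components $\rho(\pi_1(N))$ acts transitively. Since $\Omega$ has the same stabilizer in both, the groups are equal.
\end{proof}

\begin{corollary}\label{sufficient}
If a sequence of embeddings of $N$ converges to $(\lambda_1,\ldots,\lambda_k)$, then, for every $\sigma$, there is a cusp--free hyperbolic structure $M_\sigma\in\KK$ on the interior of $N$ with end invariants $\sigma,\lambda_1,\ldots,\lambda_k$.
\end{corollary}
\begin{proof}
Let $\rho_i$ be induced by the inclusion of $N$ in $W_i'(\sigma)$. By Proposition \ref{topology}, the sequence is eventually faithful and $S_0$ is held at $\sigma$. Each of the other $S_j$ is pinched toward $\lambda_j$, either by meridians of the $V_{i,j}$, which are trivial, or by the $\mu_{i,j}$, which are parabolic. Apply Proposition \ref{converge} and Lemma \ref{inK}.
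\end{proof}

\section{Ends facing away from the knot}\label{away}

Let $M$ and $N$ be as in Theorem \ref{main}, with $N$ not an interval bundle, and suppose that knot complements $M_i=\SSS\setminus K_i$ converge geometrically to $M$. Regard $N$ as a compact core of $M$ with product complement, and let $E_j$ be the end facing $S_j$. The almost isometric maps give embeddings $\psi_i\co N\to M_i\subset\SSS$, whose holonomies $\rho_i$ converge to the holonomy $\rho$ of $M$. After passing to a subsequence and renumbering, $K_i\subset V_{i,0}$ for all $i$.

The cover of $M$ corresponding to $S_j$ has $E_j$ as one of its ends. Its other end is convex cocompact, for otherwise the Covering Theorem would make the cover finite and $N$ an interval bundle. When $E_j$ is degenerate, we write $\lambda_j$ for its ending lamination.

\begin{lemma}\label{dead}
If essential simple closed curves $c_i\subset S_j$ are null--homotopic in $M_i$ for infinitely many $i$, then $E_j$ is degenerate and these curves converge to $\lambda_j$.
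\end{lemma}
\begin{proof}
By Lemma \ref{straight}, no Hausdorff accumulation point of the $c_i$ is realized for $\rho|\pi_1(S_j)$. So each contains an ending lamination, and the only candidate is $\lambda_j$.
\end{proof}

This handles the $V_{i,j}$ with compressible boundary. For the others we must find disks on the opposite side.

\begin{proposition}\label{inner}
Let $J\subset\{1,\ldots,k\}$ be nonempty, and suppose that $\D V_{i,j}$ is incompressible in $V_{i,j}$ for all $i$ and all $j\in J$. Let $X_i$ be the closure of $\SSS\setminus\bigcup_{j\in J}V_{i,j}$. Then there is a $j\in J$ such that $E_j$ is degenerate and, along a subsequence, some meridians of the $X_i$ converge to $\lambda_j$.
\end{proposition}
\begin{proof}
If $\D X_i$ compresses in $X_i\setminus K_i$ for infinitely many $i$, then Lemma \ref{dead} finishes the proof. So assume that $\D X_i$ is incompressible in $M_i$. It remains so in infinitely many Dehn fillings of $M_i$, by \cite{CGLS,Wu}. Choose closed hyperbolic fillings $M_i'$ with this property that still converge to $M$, and let $\rho_i$ now denote their holonomies. Each $V_{i,j}$ with $j\in J$ is $\pi_1$--injective in $M_i'$. It is not an interval bundle, since $\SSS$ contains no closed one--sided surface. So the separating surface $S_j$ is not a virtual fiber, and is quasi-Fuchsian in $M_i'$.

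The map $H_1(\D X_i)\to H_1(X_i)$ is nonzero and $\SSS$ is simply connected. So Lemma \ref{exists}(a) gives taut surfaces $P_i\to V_{i,j}$ with no free curve, whose marked curves are null--homotopic in $X_i$. We may assume that $j\in J$ is constant. Put the basepoint on $S_j$, lift it to $o\in\HH^3$, and let $H_i<G_i$ be the Kleinian groups corresponding to $S_j\subset V_{i,j}$.

\smallskip
\noindent\textit{Claim.} The distance from $o$ to the union of the hulls of the walls of $V_{i,j}$, other than the wall stabilized by $H_i$, tends to infinity.

\smallskip
Suppose instead that the hull of $g_iH_ig_i^{-1}$ stays a bounded distance from $o$, where $g_i\in G_i\setminus H_i$. By Thurston's interpolation of surfaces \cite{Thurston,Canary}, each point in the convex core of a quasi-Fuchsian manifold is a uniformly bounded distance from the image of a $1$--Lipschitz homotopy equivalence from a singular hyperbolic surface with cone angles at least $2\pi$. This gives $\pi_1$--injective surfaces in the $M_i'$, carrying $g_iH_ig_i^{-1}$, that pass a bounded distance from the basepoint.

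These surfaces have bounded diameter modulo the thin part \cite{Bonahon}. As $M$ has no cusps, each component of its thin part is compact, so geometric convergence confines the surfaces to balls of a fixed radius about the basepoints. The injectivity radius is bounded below there, and so the surfaces have bounded intrinsic diameter. Hence $g_iH_ig_i^{-1}$ is generated by loops of bounded length at the basepoint.

For large $i$, any such loop comes from a loop in $M$, and so is homotopic into $\psi_i(N)$, which lies on the opposite side of $S_j$ from $V_{i,j}$. Now $\pi_1(M_i')$ is an amalgam over $H_i$, and our generators lie in both factors. So $g_iH_ig_i^{-1}\subset H_i$, contrary to Lemma \ref{walls}. This proves the claim.

\smallskip
Let $\beta_i\subset S_j$ be the marked curve of $P_i$ given by Lemma \ref{neighbors}(a). Consider the axes of all elements of $H_i$ that represent $\beta_i$. \textit{Their distance from $o$ tends to infinity.} Indeed, if one of them stayed a bounded distance from $o$, then $\ell(\beta_i)$ would be bounded below by geometric convergence. A neighbor would then also stay a bounded distance from $o$, contradicting the claim.

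Let $\xi_i\co\D\HH^2\to\D\HH^3$ be the boundary map of $\rho_i|\pi_1(S_j)$. These representations converge to $\rho|\pi_1(S_j)$, and the convergence is strong since the limit has no parabolics and has nonempty domain of discontinuity \cite{AC}. By Mj and Series \cite{MjSeries}, the $\xi_i$ therefore converge uniformly to the Cannon--Thurston map $\xi$ of the limit. If $E_j$ is convex cocompact, then $\xi$ is injective. If $E_j$ is degenerate, then, by Mj \cite{Mj}, $\xi$ identifies two points only when they are the endpoints of a lifted leaf of $\widehat\lambda_j$.

Take any limit of the closed geodesics $\beta_i$; there is at least one, as $S_j$ is compact. If its endpoints had distinct images under $\xi$, the corresponding axes would converge to a geodesic in $\HH^3$, which we have just ruled out. So $E_j$ is degenerate and the $\beta_i$ follow $\lambda_j$. Lemma \ref{waves}(b) now provides the meridians.
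\end{proof}

\section{Manifolds accessible to knot complements}\label{final}

We begin with the example, whose embeddings are also needed for Theorem \ref{main}.

\begin{proof}[Example \ref{example}]
Take disjoint handlebodies $V_1,\ldots,V_k\subset\SSS$ of the given genera, and let $S_j=\D V_j$. Join outer collars of the $S_j$ by $k-1$ one--handles to form a connected compression body $C$. Any tuple of mapping classes of the $S_j$ extends to a homeomorphism of $C$.

Let $\lambda_j\subset S_j$ be filling laminations. The closure of the set of meridians of $V_j$ is nowhere dense in $\PML(S_j)$, see \cite{Masur}, and pairs of fixed points of pseudo-Anosov maps are dense in $\PML(S_j)\times\PML(S_j)$. So there is a pseudo-Anosov map whose repelling point is outside this closure and whose attracting point lies in any given open neighborhood of a measure on $\lambda_j$. A high power carries all of the meridians into that neighborhood. Shrinking the neighborhoods gives homeomorphisms $f_i$ of $C$ such that the embeddings $f_i^{-1}\co C\to C\subset\SSS$ converge to $(\lambda_1,\ldots,\lambda_k)$.

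By Myers' theorem \cite{Myers}, there is an arc in $C$, with endpoints on the remaining boundary component, whose exterior $N$ is hyperbolic with totally geodesic boundary. The restrictions of our embeddings to $N$ still converge to $(\lambda_1,\ldots,\lambda_k)$. The laminations were arbitrary, so the example follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k=0$, the condition says only that $N$ embeds in $\SSS$, and the statement is \cite[Theorem 1.1]{PS}. If $N$ is a product, then $M$ lies in $\KK$ exactly when it has a degenerate end, by \cite{PS}; see Theorem 1.3 there and the discussion preceding it. The construction above, with $k=1$ and $C=N$, shows that this is also the content of our condition. So assume that $k\geq1$ and that $N$ is not an interval bundle.

Suppose that $M\in\KK$, and take the embeddings of Section \ref{away}. We may assume that the compressibility of each $\D V_{i,j}$ does not depend on $i$. Among the components other than $S_0$, list first those for which $\D V_{i,j}$ is compressible. Since $V_{i,j}\subset M_i$, Lemma \ref{dead} shows that these ends are degenerate and that (1) holds, hence also (2). Let $J$ index the remaining components, for which (1) is vacuous. List next the component provided by Proposition \ref{inner}, delete it from $J$, and repeat. The disks found at each stage miss all of the components listed later, so (2) holds along the final subsequence.

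Conversely, suppose that the condition holds, and let $M_\sigma\in\KK$ be given by Corollary \ref{sufficient}. By the Ending Lamination Theorem \cite{BCM}, a hyperbolic structure on the interior of $N$ is determined by its end invariants. So if the end of $M$ at $S_0$ is convex cocompact with conformal boundary $\sigma$, then $M$ is isometric to $M_\sigma$.

Otherwise this end has an ending lamination $\lambda_0$. Choose curves converging to $\lambda_0$, and conformal structures $\sigma_n$ in which they have length at most one. By Bers' inequality, $S_0$ is pinched toward $\lambda_0$ in the sequence $M_{\sigma_n}$. The other $S_j$ are pinched toward the $\lambda_j$, since an ending lamination is a limit of curves whose lengths are bounded in terms of the genus alone. By Proposition \ref{converge} and the Ending Lamination Theorem, a subsequence of the $M_{\sigma_n}$ converges algebraically to a manifold isometric to $M$. All of its ends are degenerate, so the convergence is also geometric \cite{Canary}, and $M\in\KK$.
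\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
Necessity is part of Theorem \ref{main}. Sufficiency is Corollary \ref{sufficient} when $k\geq1$ and $N$ is not a product, and follows from the results of \cite{PS} just quoted in the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Assume (a). After passing to a subsequence, the knots all lie in the complementary pieces facing one component $S_0$. Meridians of the other pieces are null--homotopic in the knot complements. As the limit is faithful, no curve is such a meridian infinitely often, and (b) follows.

Assume (b). Exhausting the curves in $\D N\setminus S_0$ by finite sets puts us in situation (II). Fix any $\sigma$. By Proposition \ref{topology}, the inclusions of $N$ in the $W_i'(\sigma)$ induce an eventually faithful sequence of discrete representations. Since $N$ is acylindrical, every action of $\pi_1(N)$ on a real tree with cyclic arc stabilizers has a global fixed point \cite{MS}. So, as in Proposition \ref{converge}, a subsequence converges up to conjugacy to a discrete faithful representation. By Lemma \ref{inK}, each term of this sequence is itself a limit of representations induced by embeddings of $N$ in hyperbolic knot complements. A diagonal sequence gives (a).
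\end{proof}

\end{document}
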